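# The Cut-Set Bound Overestimates the Pre-Log of Noncoherent Fading Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-antenna Rayleigh-fading relay channel is studied for stationary, bandlimited fading whose realization no terminal knows. It is shown that capacity can fall short of the cut-set bound by a positive multiple of $\log\mathrm{SNR}$, so the constant-gap theorems of coherent relaying have no counterpart for this channel. Let $\mu_1,\mu_2,\mu_3$ be the Doppler bandwidths of the transmitter–relay, transmitter–receiver, and relay–receiver links. If $\mu_3<\mu_2$ and $\mu_1+\mu_2<1$, then the cut-set bound has pre-log $(1-\mu_3)/(1+\mu_2-\mu_3)$ and the capacity pre-log is strictly smaller. As $\mu_1\to0$, the relative shortfall is $\mu_1^2/(1-\mu_2)$ to leading order, whatever the shapes of the spectra. Decode-and-forward and quantize-map-and-forward lose an amount linear in $\mu_1$. The quadratic law is attained by a relay that estimates its fading only coarsely and cancels the estimation error to high order.

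## I. Introduction

The standard measure of how much a relay can help is the *cut-set bound* [3]. When the receiver knows the channel gains, this bound is accurate at high signal-to-noise ratio (SNR): quantize-map-and-forward [4] and noisy network coding [5] come within a constant that depends on neither the gains nor the SNR. The bound is known not to be exact [7]–[9], but for Gaussian channels any refinement can remove only a bounded amount.

In a *noncoherent* channel no terminal is told the fading. Koch and Kramer [1] studied the noncoherent relay channel with regular stationary fading, where capacity grows like $\log\log\mathrm{SNR}$. They gave a condition under which decode-and-forward is asymptotically within one bit of the cut-set bound, and they discussed whether quantize-map-and-forward would do better.

Physical models such as Jakes' lead instead to bandlimited fading. Capacity then grows like $\log\mathrm{SNR}$ [6], and the first quantity to determine is the *pre-log*. Bounds on the pre-log of the relay channel, and conditions under which they meet, are given in [2]. For block fading, Sebastian and Diggavi [10] attain a cut-set-type bound on the degrees of freedom of the diamond network, and Zhang and Nosratinia [11] study relays with unequal coherence times.

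This paper shows that with bandlimited fading the cut-set bound has the wrong pre-log, already for one relay and single antennas. It also determines the size of the error when the relay's incoming link fades slowly. The relay must learn a certain amount about its own fading, which costs rate across the broadcast cut. It must also leak the same amount to the receiver, which costs rate across the multiple-access cut. This amount is quadratic in the Doppler bandwidth, whereas the usual price of channel uncertainty is linear.

Several ingredients have precedents. Measuring the useless part of the relay's signal by conditioning on the message goes back to [7], [8]. The gain from a second receive antenna was found for correlated block fading in [12]. Forwarding a channel estimate is studied in [13], and scaling by it in [10]. The random walk in the converse is an entropy version of Christ's method of refinements [14], using conditionally independent copies as in [15]. The lower bound was suggested by Knapp-type examples for averages along curves.

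Sections II and III give the model and definitions, and Section IV states the results. Section V replaces the fading by random polynomials. Sections VI–VIII contain the proofs. Section IX treats the classical strategies, and Section X concludes.

## II. Channel Model

The transmitter maps a uniform message $M$ to a codeword $X$ of length $n$. The relay's input $X_{r,t}$ is a function of its past outputs. The outputs at the relay and the receiver are
$$Y_{r,t}=H_{1,t}X_t+Z_{r,t},\qquad Y_t=H_{2,t}X_t+H_{3,t}X_{r,t}+Z_t .$$
The message and the five processes are independent, and the noises are i.i.d. $\mathcal{CN}(0,1)$. Each $H_\ell$ is a zero-mean, unit-variance, stationary, circularly-symmetric Gaussian process. Its spectral density $\mathsf s_\ell$ is positive almost everywhere on an interval of length $\mu_\ell\in(0,1)$ and zero elsewhere. Flat and Jakes spectra are included. The terminals know only these laws.

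The inputs satisfy $|X_t|^2\le P$ and $|X_{r,t}|^2\le\rho^2P$, where $P$ is the SNR and $\rho>0$ is fixed. Sequences are written without a time index. They multiply each other entrywise and act on matrices as diagonal matrices. The $n\times n$ covariance matrix of $H_\ell$ is $K_\ell$.

## III. Channel Capacity and Pre-Log

The capacity $C(P)$ is the supremum of the rates, in nats, at which the error probability can be made to vanish as $n\to\infty$. The cut-set bound is
$$C_{\rm cut}(P)=\limsup_{n\to\infty}\frac1n\sup\min\{I(X;Y_r,Y\mid X_r),\ I(X,X_r;Y)\}.$$
The supremum is over joint input laws that obey the peak constraints and are independent of the fading and noise. Our lower bound on $C_{\rm cut}$ uses independent inputs, so restricting the correlation between the inputs would not change its pre-log. Put
$$\Pi=\limsup_{P\to\infty}\frac{C(P)}{\log P},\qquad \Pi_{\rm cut}=\limsup_{P\to\infty}\frac{C_{\rm cut}(P)}{\log P}.$$
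All lower bounds below also hold for the limit inferior.

Link $\ell$ by itself has pre-log $1-\mu_\ell$ [6]. If $\mu_3\ge\mu_2$, the relay cannot improve on $1-\mu_2$; see (4) below. We therefore assume throughout that
$$\Delta:=\mu_2-\mu_3>0,\qquad \mu_1+\mu_2<1 .$$

## IV. Main Results

**Theorem 1 (Upper bound).** *With $k=\lceil1/\mu_1\rceil$,*
$$\Pi_{\rm cut}=\frac{1-\mu_3}{1+\Delta}\qquad\text{and}\qquad \Pi\le\frac{1-\mu_3}{1+\Delta+\mu_2\Delta/k^2}<\Pi_{\rm cut}.$$

*Proof:* See Section VI. ∎

The failure also affects the regular fading model of [1], if one asks for a gap that is uniform in the spectra and the SNR.

**Corollary 1.** *For every $G>0$ there are regular fading laws and an SNR $P$ with $C_{\rm cut}(P)-C(P)>G$.*

*Proof:* See Section VI-D. ∎

**Theorem 2 (Lower bound).** *Let $p$ and $m$ be positive integers with $p\mu_1<1\le p\mu_2$ and $m\mu_1+\mu_2<1$. Then*
$$\Pi\ge\Pi_{\rm cut}\Bigl(1-\frac1{p(m+1)}\Bigr).$$

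*Proof:* See Section VII. ∎

For $\mu_1\le\mu_2/2$, the largest admissible $p$ and $m$ give
$$\Pi\ge\Pi_{\rm cut}\Bigl(1-\frac{\mu_1^2}{(1-\mu_1)(1-\mu_2)}\Bigr).\tag{1}$$
The main result is that no strategy does better to leading order.

**Theorem 3 (Square law).** *Fix $0<\mu_3<\mu_2<1$. As $\mu_1\to0$,*
$$\Pi=\frac{1-\mu_3}{1+\mu_2-\mu_3}\Bigl(1-\frac{\mu_1^2}{1-\mu_2}+O\bigl(\mu_1^{17/8}\bigr)\Bigr).$$
*The implied constant depends only on $\mu_2$ and $\mu_3$, and not on the shapes of the spectra.*

*Proof:* See Section VIII. ∎

For example, let $(\mu_1,\mu_2,\mu_3)=(0.01,0.5,0.1)$. Direct transmission has pre-log $0.5$, and $\Pi_{\rm cut}=0.64286$. By Section IX, quantize-map-and-forward misses $\Pi_{\rm cut}$ by at least $4.5\cdot10^{-3}$ and decode-and-forward by at least $1.8\cdot10^{-3}$. The strategy of Theorem 2 misses it by at most $1.3\cdot10^{-4}$.

## V. A Polynomial Model of the Fading

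The lemmas of this section are proved in the appendices.

### A. Conventions

Put $L=\log P$. Time is divided into blocks of length $T\sim L^6$, and $n$ is a multiple of $T$ (pad the code with zeros). Within a block, $t=0,\dots,T-1$ and $z_t=e^{2\pi it/T}$. The *inner times* are $\mathcal T=\{t_0,\dots,T-t_0\}$, where $t_0=\lceil4L^4\rceil$. We suppress the block index and write $\sum_{\rm bl}$ for a sum over blocks.

We write $x\lesssim y$ if $x\le y+o(nL)$, where first $n\to\infty$ and then $P\to\infty$, with all other parameters fixed. For a single block, read $n=T$. We write $x\approx y$ if $x\lesssim y\lesssim x$. Note that $T^{O(1)}=P^{o(1)}$.

A random vector with $O(T)$ coordinates per block is *tame* if $\mathsf E\log(1+\|\cdot\|)=o(L)$ on average over the blocks. Sums and entrywise products of tame vectors are tame.

The polynomials of degree at most $j$ form the space $\mathcal P_j$. For a polynomial $F$ we write:

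- $\dot F$ for its derivative, $\mathrm{lc}(F)$ for its leading coefficient, and $\mathcal Z(F)$ for its zeros;
- $\|F\|$ for the norm of its coefficient vector, and $\|F\|_\infty$ for its maximum modulus on the unit circle;
- $\mathfrak m(F)$ for the mean of $\log|F|^2$ on the unit circle, and $\Lambda(F)=\log\|F\|_\infty^2-\mathfrak m(F)$.

Recall that $\log|\mathrm{lc}(F)|^2\le\mathfrak m(F)\le\log\|F\|^2$. A rational function that multiplies a sequence stands for its values at $z_t$, $t\in\mathcal T$. The norm of these values is $\|\cdot\|_{\mathcal T}$.

### B. Entropy bounds

Let $\mathsf N(V|\mathcal C)=I(V;V+Z'|\mathcal C)$, where $Z'$ is independent standard Gaussian noise. This is the entropy of $V$ at the noise level.

**Lemma 1.** *Let $K$ be the covariance matrix of a stationary process whose spectral density is positive on a set of measure $\mu$. Uniformly over sequences with $|D_t|\le P$,*
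$$\log\det(I+DKD^*)\gtrsim\mu\sum_t\log(1+|D_t|^2).$$

**Lemma 2.** *Let $\Sigma\succ0$, the sequence $D$, and the blockwise matrices $\mathsf A$ be determined by $\mathcal C$.*

*(a) For $V\in\mathbb C^d$,*
$$h(V|\mathcal C)\le\mathsf E\log\det\Sigma+(d+1)\,\mathsf E\log(1+V^*\Sigma^{-1}V)+d\log\pi.$$

*(b) $\mathsf N(V+V'|\mathcal C)\lesssim\mathsf N(V|\mathcal C)+\mathsf N(V'|\mathcal C)$. Tame vectors have $\mathsf N\approx0$. If $D$ is tame, then $\mathsf N(DV|\mathcal C)\lesssim\mathsf N(V|\mathcal C)$.*

*(c) If $\Phi$ is tame, then*
$$\mathsf N(\mathsf A\Phi|\mathcal C)\gtrsim h(\Phi|\mathcal C)+\sum_{\rm bl}\mathsf E\log\det(I+\mathsf A\mathsf A^*).$$

### C. The polynomials

Let $\nu=\lceil L^2\rceil/L^4$. By multiplying $Y_r$ and $Y$ by known phase ramps, we move the bands of $H_1$ and $H_2$ to $[\nu,\nu+\mu_\ell]$. Each process extends to an entire function of time.

Let $w$ be the convolution of the indicator of $[2L^4,T-2L^4]$ with the probability density proportional to $\mathrm{sinc}^{2\lceil L^2\rceil}(s/L^4)$. Its Fourier transform vanishes outside $[-\nu,\nu]$. By Poisson summation,
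$$\sum_jw(s+jT)H_1(s+jT)$$
is a polynomial in $e^{2\pi is/T}$ of degree at most $Q=\lceil(\mu_1+2\nu)T\rceil$. Add independent $\mathcal{CN}(0,P^{-2})$ noise to its $Q+1$ coefficients and call the result $u$. Let $\mathbf u$ collect these polynomials over all blocks. Define $v$, $\mathbf v$, and $Q_2$ from $H_2$ in the same way. Finally, put $\theta=\log^2T$, $\tau=e^{-\log^3T}$, and
$$\Omega=\{e^{2\pi is/T}:\ t_0\le\operatorname{Re}s\le T-t_0,\ |\operatorname{Im}s|\le\theta\}.$$

**Lemma 3.** *The following hold for $u$, and likewise for $v$.*

*(a) $\mathsf E\|u\|^2=O(1)$. The mean square of $u(z_t)-w(t)H_{1,t}$ is at most $P^{-2+o(1)}$ for all $t$. So is that of $u(e^{2\pi is/T})-H_1(s)$ for $s$ within distance one of the rectangle defining $\Omega$. In particular, $u$ and $1/u$ are tame on $\mathcal T$.*

*(b) $h(\mathbf u)\approx0$.*

The next lemma says that knowing where zeros lie costs information.

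**Lemma 4.** *(a) If $\mathbf u'$ has the law of $\mathbf u$ and $I(\mathbf u;\mathbf u')=O(nL)$, then*
$$-\sum_{\rm bl}\mathsf E\log|\mathrm{Res}(u,u')|^2\lesssim I(\mathbf u;\mathbf u').$$

*(b) List the zeros $a_1,\dots,a_Q$ of each $u$ in an independent, uniformly random order. Suppose that in each block a random variable $V$ and the zeros $a_1,\dots,a_q$ determine a set $\mathcal L$ of at most $T^2$ points. Put $\epsilon(a)=\min\{2L,\log^+\mathrm{dist}(a,\mathcal L)^{-2}\}$. Then*
$$\sum_{\rm bl}\mathsf E\sum_{i>q}\epsilon(a_i)\lesssim I(\mathbf u;V).$$

Let $r=1-L/T$. Put $\check y=y$ if $|y|\le1$ and $\check y=1/\bar y$ otherwise. Below, $c_0$ denotes absolute constants.

**Lemma 5.** *If $F$ is a nonzero polynomial and $\psi$ is bounded and harmonic in the unit disc, then*
$$\Bigl|\sum_{y\in\mathcal Z(F)}\psi(r\check y)-\psi(0)\deg F\Bigr|\le c_0\,\frac TL\,\Lambda(F)\sup|\psi| .$$

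**Lemma 6.** *(a) $\mathsf E\,\mathfrak m(u)=O(1)$ and $\mathsf E\Lambda(u)=O(\log T)$. The expected number of zeros of $u$ outside $\Omega$ is $o(T)$.*

*(b) With probability $1-o(1)$, $u$ is* typical, *which means the following.*

- *$\|u\|\le T$, and $|u(z_t)|\ge1/T$ for $t\in\mathcal T$.*
- *$|u(z)|\ge\tau\min\{1,\mathrm{dist}(z,\mathcal Z(u))\}$ on $\Omega$.*
- *Every zero $a\in\Omega$ has $|\dot u(a)|\ge\tau$ and is farther than $2\tau$ from the other zeros and from every $z_t$.*

*(c) Let $u$ be typical, and let $F\in\mathcal P_T$ be nonzero with $\|F\|_\infty\le1$. For $a\in\mathcal Z(u)\cap\Omega$, let $n_a$ count the zeros of $F$ within distance $\tau$ of $a$. Then there are $e_a\ge0$ with*
$$-\log|F(a)|^2\le n_a\log^+\mathrm{dist}(a,\mathcal Z(F))^{-2}+e_a,\qquad \sum_ae_a\le c_0\mu_1T|\mathfrak m(F)|+o(TL).$$

**Lemma 7.** *Let $m\mu_1+\mu_2<1$ and $\eta>0$. Consider the subspaces of $\mathcal P_{Q_2}\times\mathcal P_{mQ}$ on which $\|u^mx-vy\|_{\mathcal T}\le P^{-\eta}\|(x,y)\|$. The largest dimension of such a subspace has expectation $o(T)$.*

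## VI. Proof of Theorem 1

### A. Two refined cut inequalities

Fix a sequence of codes of rate $R$ with vanishing error probability. Let $S_t$ be the smallest power of two that is at least $1+|X_t|$. Then $H(S)=O(n\log L)$. Define
$$A=\sum_t\mathsf E\log S_t^2,\qquad \alpha=I(\mathbf u;Y|M),\qquad \beta=I(\mathbf u;Y_r|S),$$
$$\sigma=\mathsf E\log\det(I+XK_2X^*)-\mu_2A .$$
Thus $\beta$ is what the relay learns about its fading, and $\alpha$ is what reaches the receiver. By Lemma 1, $\sigma\gtrsim0$. We claim that
$$nR\lesssim A-\beta,\tag{2}$$
$$nR\lesssim(1-\mu_3)nL-\Delta A-\alpha-\sigma.\tag{3}$$

For (2), note that $Y$ is a function of $Y_r$, $H_2X+Z$, and the independent process $H_3$. Subtracting $H_2Y_r/H_1$ from $H_2X+Z$ leaves only noise. Hence
$$I(M;Y)\le I(M;Y_r|H_1)+n\mathsf E\log(1+|H_{2,0}/H_{1,0}|^2).$$
The last term is $O(n)$. The first is $\lesssim h(Y_r|\mathbf u,S)=h(Y_r|S)-\beta\lesssim A-\beta$. Fano's inequality gives (2).

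For (3), let $B=\sum_t\mathsf E\log(1+|X_t|^2+|X_{r,t}|^2)$. Conditioning on the rounded magnitudes of both inputs gives $h(Y)\lesssim B$. Given the inputs, the chain rule yields
$$h(Y|X,X_r)\approx I(H_3;Y|X,X_r)+\mu_2A+\sigma.$$
Adding $XZ'$ to $Y$, with $Z'$ white, can only decrease the mutual information on the right. Revealing $H_2$ then increases it by at most $I(H_2;H_2+Z')\le n\log2$. Lemma 1 with $|D_t|^2=|X_{r,t}|^2/(1+|X_t|^2)$ shows that the result is $\gtrsim\mu_3(B-A)$. Therefore
$$I(X,X_r;Y)\lesssim(1-\mu_3)B-\Delta A-\sigma,\qquad A\lesssim B\lesssim nL.\tag{4}$$
Finally, $I(M;Y)=I(X,X_r;Y)-I(X_r;Y|M)$, and $I(X_r;Y|M)\ge\alpha$ by data processing. This proves (3).

The bound (4) holds for every input law, as does $I(X;Y_r,Y|X_r)\lesssim A$. Maximizing the smaller of the two over $A$ gives $\Pi_{\rm cut}\le(1-\mu_3)/(1+\Delta)$.

### B. A random walk on the code

The idea is as follows. If $\alpha$ and $\beta$ are small, we can repeatedly replace the codeword by another one that explains the relay's observation equally well. This reaches very many codewords but changes the receiver's output little, so decoding must fail.

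A *state* is $\omega=(M,H_1,\mathbf u,Z_r,H_2,H_3,Z)$. There are two kinds of steps.

- A *fading step* redraws the state from its conditional law given $(M,Y)$.
- A *message step* redraws it given $(S,Y_r,H_2,H_3,Z)$.

Both preserve the law of the state and the value of $S$. Starting from $\omega_0$, generate the Markov chain
$$\omega_0\to\omega_1'\to\omega_1\to\cdots\to\omega_k'\to\omega_k,$$
where $\omega_{j-1}\to\omega_j'$ is a fading step and $\omega_j'\to\omega_j$ is a message step. The polynomials of $\omega_j'$ and $\omega_j$ are $u_j'$ and $u_j$. Other variables of $\omega_j$ carry the superscript $(j)$.

A message step keeps $Y_r$. By Lemma 3(a), $X^{(j)}u_j-X^{(j-1)}u_j'$ is therefore tame on $\mathcal T$. By induction,
$$X^{(j)}=X^{(0)}U_j+\text{tame}\quad\text{on }\mathcal T,\qquad U_j=\prod_{i\le j}u_i'/u_i.\tag{5}$$

A message step also keeps $X_r$, so $Y^{(j)}-Y^{(j-1)}=(X^{(j)}-X^{(j-1)})H_2^{(j)}$. Let $Y^\circ$ be the output of $\omega_k$ with $H_2$ and $Z$ replaced by fresh copies $H_2^\circ$ and $Z^\circ$. Then
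$$Y^\circ-Y^{(0)}=\sum_{j=0}^kX^{(j)}G_j+Z^\circ-Z^{(k)},\tag{6}$$
where $G_0=-H_2^{(1)}$, $G_j=H_2^{(j)}-H_2^{(j+1)}$ for $0<j<k$, and $G_k=H_2^\circ$.

Let $\mathcal C$ be any function of the walk. The pair $(M^{(k)},Y^\circ)$ has the law of $(M,Y)$, so Fano's inequality gives $I(M^{(k)};Y^\circ|\mathcal C)\gtrsim H(M^{(k)}|\mathcal C)$. Given the whole walk, $Y^\circ$ has entropy $\approx\mu_2A+\sigma$. With (5) and Lemma 2(b), we obtain
$$\mathsf N(X^{(0)}U_k|\mathcal C)+\mu_2A\lesssim h(Y^\circ|\mathcal C).\tag{7}$$

Given all earlier states, $\mathbf u_j'$ has entropy $h(\mathbf u)-\alpha$ and $\mathbf u_j$ has entropy $h(\mathbf u)-\beta$. Let $\mathcal U$ be any subfamily of these $2k$ collections. The chain rule and Lemma 3(b) give
$$h(\mathcal U\mid\omega_0,\text{the other collections})\gtrsim-k(\alpha+\beta).\tag{8}$$

### C. The gap

Take $k=\lceil1/\mu_1\rceil$ and $\mathcal C=(\omega_0,\mathbf u_1,\dots,\mathbf u_k)$. Since $|X_t^{(j)}|\le S_t$, (6) and Lemma 2(a) give $h(Y^\circ|\mathcal C)\lesssim A$.

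Let $\Phi=u_1'\cdots u_k'$. The map
$$(u_1',\dots,u_k')\mapsto(\Phi,\mathrm{lc}(u_2'),\dots,\mathrm{lc}(u_k'))$$
is at most $(kQ)!$-to-one. Passing to zeros as coordinates shows that its complex Jacobian has modulus
$$\prod_{j\ge2}|\mathrm{lc}(u_j')|\ \prod_{i<j}|\mathrm{Res}(u_i',u_j')|.$$
Each leading coefficient has $\mathsf E\log|\mathrm{lc}|=O(L)=o(T)$. A fading step separates $\mathbf u_i'$ from $\mathbf u_j'$, so their mutual information is at most $\alpha$. By (8) and Lemma 4(a),
$$h(\Phi|\mathcal C)\gtrsim-k(\alpha+\beta)-\tbinom k2\alpha .$$

Since $kQ\ge T$, the matrix $\mathsf V$ that evaluates $\mathcal P_{kQ}$ on $\mathcal T$ satisfies $\mathsf V\mathsf V^*\succeq I$. Lemma 2(b),(c) gives
$$\mathsf N(X^{(0)}U_k|\mathcal C)\gtrsim\mathsf N(X^{(0)}\Phi|\mathcal C)\gtrsim A+h(\Phi|\mathcal C).$$
Inserting this into (7) yields
$$\mu_2A\lesssim k(\alpha+\beta)+\tbinom k2\alpha\le\frac{k^2}\Delta(\alpha+\Delta\beta).$$
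On the other hand, adding $\Delta$ times (2) to (3) gives
$$(1+\Delta)nR\lesssim(1-\mu_3)nL-\alpha-\Delta\beta-\sigma.\tag{9}$$
Since $A\gtrsim nR$, the upper bound on $\Pi$ follows.

### D. Lower bound on the cut-set pre-log

Consider one block in which the relay is silent and $X_t=\sqrt Pe^{\xi_t}$. The $\xi_t$ are i.i.d. and uniform on the square $\mathcal S=[-1,0]+i[0,1]$. Let $\mathcal E$ be the event that

- $\|u\|$, $\|v\|$, and the moduli of all noise samples are at most $T$;
- $1/T\le|H_{\ell,t}|\le T$ for $\ell=1,2$ and all $t$;
- the errors in Lemma 3(a) are at most $P^{-3/4}$ at the points $z_t$.

Then $\Pr(\mathcal E)=1-o(1)$. Let $[X]$ be $X$ rounded to Gaussian integers. It takes $e^{O(TL)}$ values, so the complement of $\mathcal E$ and the non-inner times contribute $o(TL)$ to its conditional entropies.

The outputs determine the linear map $(x,y)\mapsto(Y_rx-Yy)/\sqrt P$ on $\mathcal P_{Q_2}\times\mathcal P_Q$. On $\mathcal E$, it differs from $e^\xi(ux-vy)$ by at most $P^{-1/2+o(1)}$ in norm, so it nearly annihilates $(v,u)$. Fix a small $\eta>0$. By Lemma 7 with $m=1$, the expected number of its singular values below $P^{-\eta}$ is $o(T)$.

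Reveal the components of $(v,u)$ along the corresponding singular vectors to precision $P^{-1/2}$. This costs $o(TL)$ nats and determines $v$ within $P^{\eta-1/2+o(1)}$. It therefore determines $X$ on $\mathcal T$ within $P^{\eta+o(1)}$. Hence $H([X]|Y_r,Y)\lesssim2\eta TL$ for every $\eta$, and so $I(X;Y_r,Y)\gtrsim TL$.

Next, $h(Y)\ge h(Y|H_2,Z)\approx TL$. On $\mathcal T$, the output is $Xv$ plus a tame vector, so Lemma 2(a) gives
$$h(Y|X)\lesssim\mu_2TL.\tag{10}$$
Thus $I(X;Y)\gtrsim(1-\mu_2)TL$. In the same way, a block in which only the relay transmits has $I(X_r;Y)\gtrsim(1-\mu_3)TL$.

Use the first kind of block for a fraction $(1-\mu_3)/(1+\Delta)$ of the time and the second kind otherwise. Mutual information is superadditive over independent inputs, so both cuts have pre-log at least $(1-\mu_3)/(1+\Delta)$. This proves Theorem 1. ∎

For Corollary 1, add to each fading process an independent white Gaussian process of variance $P^{-2}$. This makes the fading regular. Build the polynomials from the bandlimited parts. Bandlimitation entered this section only through Lemma 1 and the polynomials, and Lemmas 1 and 3 remain valid. Hence $C_{\rm cut}(P)-C(P)\to\infty$ along this family. The change of variance is absorbed into $P$. ∎

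## VII. Proof of Theorem 2

In a *listening phase* only the transmitter is active. In a *forwarding phase* only the relay is active, which provides a bit pipe of pre-log $1-\mu_3$ [6].

In each listening block the relay computes a finite-valued function $W$ of $Y_r$. With i.i.d. input blocks, the triples $(X,Y,W)$ are stationary and ergodic, because Gaussian processes with a spectral density are mixing. After fine quantization of $X$ and $Y$, their empirical law converges to the one-block law. Random binning therefore conveys the $W$'s with $H(W|Y)$ nats per block, and joint-typicality decoding supports $I(X;Y,W)$ nats per block. This is compress-and-forward [3]; what is new is the choice of the input and of $W$.

Put $\varepsilon=1/(m+1)$. We construct a scheme with
$$I(X;Y,W)\approx(1-\varepsilon/p)TL,\qquad H(W|Y)\lesssim\mu_2TL.\tag{11}$$
Listening for a fraction $\Pi_{\rm cut}$ of the time then proves the theorem, because $(1-\Pi_{\rm cut})(1-\mu_3)=\mu_2\Pi_{\rm cut}$.

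### A. The transmitter and the relay

Let $p$ divide $T$, and put $\delta=P^{-\varepsilon/2}$. Send $X_t=\sqrt Pe^{\xi_t}$ with independent $\xi_t$. If $p$ divides $t$, then $\xi_t$ is uniform on $\delta\mathcal S$; otherwise it is uniform on $\mathcal S$. Every $p$-th symbol is thus a coarse pilot that still carries data in its fine digits. We have $H([X])\ge h(X)\approx(1-\varepsilon/p)TL$. The Gaussian bound for a coherent receiver gives $I(X;Y_r,Y)\lesssim(1-\varepsilon/p)TL$.

The relay takes the discrete Fourier transform of $w(t)Y_{r,t}/\sqrt P$ over the $T/p>Q$ pilot times. It rounds the first $Q+1$ coefficients to a grid of step $\delta$ and obtains a polynomial $\hat u$. On $\mathcal E$, we have $\|\hat u-u\|\le T^{O(1)}\delta$.

Let $\mathsf P$ be the orthogonal projection of $\mathbb C^{\mathcal T}$ onto the complement of $\mathcal P_{mQ}$. The relay computes
$$D=\mathsf P\Bigl(\hat u^m\,\mathrm{Log}\frac{Y_r}{\sqrt P\,\hat u}\Bigr).$$
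The variable $W$ consists of $\hat u$ and of $D$ rounded to a grid of step $P^{-1/2}$. If an operation is undefined or an entry exceeds $P$ in modulus, $W$ is an erasure symbol.

Since $\delta^{m+1}=P^{-1/2}$, Taylor's formula gives, on $\mathcal E$,
$$\hat u^m\,\mathrm{Log}\frac{Y_r}{\sqrt P\,\hat u}=\hat u^m\xi+\sum_{j=1}^m\frac{(-1)^{j+1}}j\,\hat u^{m-j}(u-\hat u)^j+O(P^{-1/2+o(1)}).$$
All $m$ error terms lie in the same space $\mathcal P_{mQ}$, so the projection removes them together:
$$D=\mathsf P(\hat u^m\xi)+O(P^{-1/2+o(1)}).\tag{12}$$
Hence $H(W|X)\lesssim H(\hat u)\lesssim\varepsilon\mu_1TL\le(\varepsilon/p)TL$.

### B. The receiver

Fix $0<\eta<\varepsilon/2$. Reveal $\hat v$, the rounding of $v$ to a grid of step $P^{-\eta}$, at a cost $\lesssim2\eta TL$. Put $x=v-\hat v$. On $\mathcal E$,
$$\mathrm{Log}\frac{Y}{\sqrt P\,\hat v}=\xi+\mathrm{Log}(1+x/\hat v)+O(P^{-1/2+o(1)}).$$
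By (12), the receiver therefore knows $\mathsf P(\hat u^m\mathrm{Log}(1+x/\hat v))$ within $P^{-1/2+o(1)}$. On the ball $\|x\|\le TP^{-\eta}$, the derivative of this function of $x$ is within $P^{-\eta+o(1)}$ of the linear map $\mathsf Jx=\mathsf P(\hat u^mx/\hat v)$.

Let $\mathcal N$ be spanned by the right singular vectors of $\mathsf J$ with singular value below $P^{-\eta/2}$. For $x\in\mathcal N$, let $y\in\mathcal P_{mQ}$ be the projection of $\hat u^mx/\hat v$ onto $\mathcal P_{mQ}$. On $\mathcal E$, we have $\|u^mx-vy\|_{\mathcal T}\le P^{-\eta/3}\|x\|$. By Lemma 7, $\mathsf E[\dim\mathcal N;\mathcal E]=o(T)$.

Reveal the component of $x$ in $\mathcal N$ to precision $P^{-1/2}$, at a cost of $o(TL)$. Any two candidates $x,x'$ consistent with this information satisfy
$$\|x-x'\|\le P^{\eta/2}\bigl(P^{-1/2+o(1)}+P^{-\eta+o(1)}\|x-x'\|\bigr).$$
So $X$ is determined on $\mathcal T$ within $P^{\eta/2+o(1)}$, and $H([X]|Y,W)\lesssim3\eta TL$. Letting $\eta\to0$ proves the first part of (11).

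Because $p\mu_2\ge1$, the samples of $H_2$ at the pilot times have a spectral density that is positive almost everywhere. By Lemma 1, the pilot outputs have entropy $\gtrsim TL/p$. Given these and $(H_2,Z)$, the other outputs have entropy $\approx(1-1/p)TL$. With (10), this gives $I(X;Y)\gtrsim(1-\mu_2)TL$. Consequently,
$$H(W|Y)\le H(W|X)+I(X;Y,W)-I(X;Y)\lesssim\mu_2TL,$$
which completes (11). ∎

## VIII. Proof of Theorem 3

The lower bound is (1). For the upper bound, let $\mu_1$ be small and take codes whose rate is within one nat of $C(P)$. In this section, the constants in $O(\cdot)$ terms involving $\mu_1$ or $\zeta$ depend only on $\mu_2$ and $\mu_3$. By (1), (2), and (9), the ratio $A/(nL)$ is bounded away from zero and
$$\alpha,\ \beta,\ \sigma\ \lesssim\ O(\mu_1^2)\,nL .$$
We show that
$$\min\{\alpha,\beta\}\gtrsim\vartheta A,\qquad \vartheta=\frac{\mu_1^2}{1-\mu_2}-O(\mu_1^{17/8}).\tag{13}$$
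Then (2) and (3) give $nR\lesssim(1-\vartheta)A$ and $nR\lesssim(1-\mu_3)nL-(\Delta+\vartheta)A$. Eliminating $A$ yields $\Pi\le(1-\vartheta)\Pi_{\rm cut}$, as required.

The proof of (13) recovers, from an arbitrary good code, a polynomial $F$ that plays the role of $\hat u^m$ in Section VII. It has about $(1-\mu_2)T$ zeros and is tiny at the $\mu_1T$ zeros of $u$. So the zeros of $F$ must cluster near those of $u$, and Lemma 4(b) turns this into information about $u$.

### A. A refined walk

Put
$$\zeta=\mu_1^{1/8},\qquad\eta=\zeta^4,\qquad k=\lceil\zeta^{-2}/\mu_1\rceil .$$
Let $[\mathbf u]$ be $\mathbf u$ rounded to a grid of step $P^{-\eta}$, so that $H([\mathbf u])\lesssim2\eta\mu_1nL$. A step is *refined* if it also keeps $[\mathbf u]$. We treat two cases together.

- *Case I.* Refine the message steps. Put $\iota=\alpha$, $\tilde u_j=u_j'$, and $\bar u=u_k'$.
- *Case II.* Refine the fading steps. Put $\iota=\beta$, $\tilde u_j=u_{j+1}'$, and $\bar u=u_1'$.

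In both cases $\|\tilde u_j-u_j\|\le P^{-\eta+o(1)}$ for $j<k$, and
$$U_k=\frac{\bar u}{u_k}\,U,\qquad U=\prod_{j<k}\frac{\tilde u_j}{u_j}.$$
Take $\mathcal C=(\omega_0,\mathbf u_1,\dots,\mathbf u_k,\bar{\mathbf u})$. Relations (5)–(7) still hold. Each refined step lowers the right side of (8) by at most $H([\mathbf u])$, so
$$h(\tilde{\mathbf u}_1,\dots,\tilde{\mathbf u}_{k-1}|\mathcal C)\gtrsim-O(\zeta^2)nL.\tag{14}$$

The unrefined steps give the following *separation property*. In Case I, $\mathbf u_j$ has mutual information at most $\iota$ with the later states, and $\tilde{\mathbf u}_j$ has at most $\iota$ with the earlier ones. In Case II, the same holds with "later" and "earlier" exchanged.

Call the zeros of $u_1,\dots,u_k$ *poles*. A zero $a$ of $u_j$ is a *good* pole if

- $j<k$ and $a\in\Omega$;
- $u_1,\dots,u_k$ are all typical in its block;
- $a$ is at distance at least $P^{-\eta/4}$ from the zeros of every $u_i$, $i\ne j$.

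The other poles are *bad*. The set $\mathcal G$ of good poles is determined by $\mathcal C$.

By Rouché's theorem, each zero in $\Omega$ of a typical $u_j$ has its own zero of $\tilde u_j$ within $P^{-\eta+o(1)}$. Apply Lemma 4(b) with $q=0$ to $u_j$ and to $\tilde u_j$. Each time, let $\mathcal L$ be the poles on the side allowed by the separation property. For each $j$, this bounds the expected number of violations of the distance condition by $O(\iota/(\eta L))+o(n)$. With Lemma 6(a),(b), we get
$$\sum_{\rm bl}\mathsf E\,\#\{\text{bad poles}\}\le O(\zeta^2)\,n+o(n).\tag{15}$$

### B. From entropies to determinants

For a finite family $\mathcal V\subset\mathbb C^T$ in a block, put
$$\Gamma(\mathcal V)=\log\det\Bigl(I+\sum_{\phi\in\mathcal V}S\phi\phi^*S\Bigr).$$
This function is increasing and submodular. Let $\mathcal B_j$ consist of the vectors $(z_t^i)_t$ for $0\le i<j$. Let
$$\kappa_a=\Bigl(\frac{a^T-1}{a-z_t}\Bigr)_t\ \text{ for }a\in\Omega,\qquad \kappa_a=0\ \text{ otherwise}.$$
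Let $\mathcal K$ be the family of the $\kappa_a$ over the zeros of $u_1,\dots,u_{k-1}$.

All these vectors have norm at most $P^{o(1)}$. Adding one such vector raises $\Gamma$ by at most $(1+o(1))L$. For families of $O(T)$ such vectors, $\Gamma$ changes by only $o(TL)$ if we rescale them by factors $P^{\pm o(1)}$, delete the non-inner coordinates, or replace $S$ by $X^{(0)}$. For good poles, $|a^T-1|=P^{\pm o(1)}$.

We claim that
$$\sum_{\rm bl}\mathsf E\bigl[\Gamma(\mathcal K\cup\mathcal B_{Q_2+1})-\Gamma(\mathcal K)\bigr]\gtrsim\mu_2A-O(\zeta^2)nL.\tag{16}$$
This follows from (7) and the next two estimates.

*Lower bound on the left side of (7).* Let $\mathcal G_j$ be the good zeros of $u_j$. Write
$$\tilde u_j-u_j=\sum_{a\in\mathcal G_j}x_a\frac{u_j(z)}{z-a}+\chi_j,\qquad x_a=\frac{\tilde u_j(a)}{\dot u_j(a)},$$
where $\chi_j$ vanishes on $\mathcal G_j$. By typicality, this linear change of coordinates and its inverse have norm at most $P^{o(1)}$. In particular, all $|x_a|$ and $\|\chi_j\|$ are at most $P^{-\eta+o(1)}$. By (14), $h(x|\chi,\mathcal C)\gtrsim-O(\zeta^2)nL$.

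The residue of $U$ at $a\in\mathcal G_j$ is
$$\varrho_a=x_a\prod_{i<k,\ i\ne j}\Bigl(1+\frac{\chi_i(a)}{u_i(a)}+\sum_{a'\in\mathcal G_i}\frac{x_{a'}}{a-a'}\Bigr).$$
Here $|a-a'|\ge P^{-\eta/4}$ and $|u_i(a)|\ge\tau P^{-\eta/4}$. On the polydisc $|x_a|\le P^{-\eta/2}$, the Jacobian matrix of $x\mapsto\varrho$ is therefore within $1/2$ of the identity in norm. The map is injective there, and $h(\varrho|\mathcal C)\gtrsim-O(\zeta^2)nL$.

The difference $U-\sum_{a\in\mathcal G}\varrho_a/(z-a)$ is tame on $\mathcal T$. It lies in a subspace determined by $\mathcal C$ whose dimension is at most one plus the number of bad poles. By Lemma 2(a) and (15), its product with $X^{(0)}$ has $\mathsf N(\cdot|\mathcal C)\lesssim O(\zeta^2)nL$. Applying Lemma 2(b),(c) and then (15) again, we obtain
$$\mathsf N(X^{(0)}U_k|\mathcal C)\gtrsim\mathsf N(X^{(0)}U|\mathcal C)\gtrsim\sum_{\rm bl}\mathsf E\,\Gamma(\mathcal K)-O(\zeta^2)nL .$$

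*Upper bound on the right side of (7).* By (5), (6), and Lemma 3(a), on $\mathcal T$ we have
$$Y^\circ-Y^{(0)}=X^{(0)}\Psi+\text{tame},\qquad\Psi=\sum_{j=0}^kv_jU_j,$$
with tame $v_j\in\mathcal P_{Q_2}$. Each $U_j$ is a product of factors $\tilde u_i/u_i$ and at most one factor $\bar u/u_i$. At a good pole:

- a factor with that pole has a tame residue;
- every other factor $\tilde u_i/u_i$ is $1+o(1)$;
- a factor $\bar u/u_i$ without that pole is at most $P^{\eta/4+o(1)}\|\bar u\|$ in modulus.

So the vector of residues of $\Psi$ at the good poles is $P^\eta$ times a tame vector.

Subtract these polar parts from $\Psi$. On $\mathcal T$, the remainder is again $P^\eta$ times a tame vector. It lies in the span of $\mathcal P_{Q_2}$ and the functions $1/(z-a)$ with $a$ bad. Split this subspace of $\mathbb C^{\mathcal T}$ orthogonally into two parts. The first consists of the elements of $\mathcal P_{Q_2}$ that vanish at all non-inner $z_t$; on it, $\|\cdot\|\le\|\cdot\|_{\mathcal T}$. The second has dimension at most $2t_0$ plus the number of bad poles.

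Let the columns of $\mathsf V$ be the good kernels $1/(z-a)$, the monomials of $\mathcal P_{Q_2}$, and an orthonormal basis of the second part. Then $\Psi$ is $\mathsf V$ applied to $P^\eta$ times a tame vector. Lemma 2(a) with $\Sigma=I+X^{(0)}\mathsf V\mathsf V^*X^{(0)*}$, together with (15), gives
$$h(Y^\circ|\mathcal C)\lesssim\sum_{\rm bl}\mathsf E\,\Gamma(\mathcal K\cup\mathcal B_{Q_2+1})+O(\zeta^2)nL .$$
This proves (16).

We need one more determinant bound. By Lemmas 2(c) and 3,
$$\mu_2A+\sigma=\mathsf N(XH_2|M)\gtrsim\sum_{\rm bl}\mathsf E\,\Gamma(\mathcal B_{Q_2+1}).$$
The sequence $\Gamma(\mathcal B_j)$ is concave in $j$, by submodularity and because multiplication by $(z_t)_t$ is a diagonal unitary map. Also $\Gamma(\mathcal B_T)\ge\sum_t\log S_t^2$. Comparing the values at $j$, $Q_2+1$, and $T$ gives
$$\sum_{\rm bl}\mathsf E\,\Gamma(\mathcal B_j)\lesssim\frac jTA+O(\mu_1^2)nL,\qquad j\le Q_2+1.\tag{17}$$

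### C. Construction of $F$

The *gain* of a vector $\phi$ given $\mathcal V$ is
$$\gamma(\phi|\mathcal V)=\Gamma(\mathcal V\cup\{\phi\})-\Gamma(\mathcal V)=\log\bigl(1+\max_\xi|\xi^{\mathsf T}\phi|^2\bigr).\tag{18}$$
The maximum is over all $\xi\in\mathbb C^T$ with $\sum_t|\xi_t|^2/S_t^2+\sum_{\phi'\in\mathcal V}|\xi^{\mathsf T}\phi'|^2\le1$.

Choose $J$ uniformly from $\{1,\dots,k-1\}$. List the zeros $a_1,\dots,a_Q$ of $u_J$ in random order, and let $q=\lceil\zeta Q\rceil$. Let $\mathcal K'\subset\mathcal K$ consist of the kernels of $a_1,\dots,a_q$ and of the zeros of the $u_i$ with $J<i<k$ (Case I) or $i<J$ (Case II). Put $s_a=\gamma(\kappa_a|\mathcal K')$.

We have $\Gamma(\mathcal K)\le(1+o(1))TL$. By telescoping, the expected gain of all zeros of $u_J$, given those other $u_i$, is at most $(1+o(1))TL/(k-1)$. By exchangeability and submodularity, the expected gain of $a_i$ given its predecessors is nonincreasing in $i$. Hence
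$$\sum_{\rm bl}\mathsf E\sum_{i>q}s_{a_i}\lesssim\frac Qq\cdot\frac{nL}{k-1}=O(\zeta\mu_1)nL.\tag{19}$$

Let $d=\lceil\zeta T\rceil$, and choose $j$ uniformly from $\{Q_2-d+1,\dots,Q_2\}$. Put $g=\gamma\bigl((z_t^j)_t\,\big|\,\mathcal K'\cup\mathcal B_j\bigr)$. By submodularity, $d$ times the mean of $g$ over $j$ is at least
$$\Gamma(\mathcal K\cup\mathcal B_{Q_2+1})-\Gamma(\mathcal K)-\Gamma(\mathcal B_{Q_2+1-d}).$$
So (16) and (17) give
$$T\sum_{\rm bl}\mathsf Eg\gtrsim A-O(\zeta)nL.\tag{20}$$

Take a maximizer $\xi$ in (18) for $g$, and form $\sum_t\xi_t(z^T-1)/(z-z_t)$. This polynomial has value $\xi^{\mathsf T}\kappa_a$ at $a\in\Omega$ and modulus $T|\xi_t|$ at $z_t$. Its coefficient of $z^{T-1-i}$ is $\sum_t\xi_tz_t^i$. Delete its top $j$ coefficients, which have modulus at most one, and increase the modulus of the next coefficient by one. The result $f$ has degree $T-1-j$ and satisfies
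$$\mathfrak m(f)\ge g,\qquad|f(z_t)|\le2TS_t,\qquad|f(a)|^2\le P^{o(1)}e^{s_a}\quad(a\in\Omega).\tag{21}$$
The last bound holds because $\xi$ is also feasible in (18) for $\mathcal V=\mathcal K'$.

Next we compensate for the transmitter's power profile. Put $g'=\Gamma(\mathcal B_d)-\Gamma(\mathcal B_{d-1})$. By concavity and (17),
$$T\sum_{\rm bl}\mathsf Eg'\lesssim A+O(\zeta)nL.$$
By the Schur complement formula, $e^{g'}$ is the minimum of $\|b_0\|^2+\sum_tS_t^2|b_0(z_t)|^2$ over monic $b_0$ of degree $d-1$. Take the minimizer. By the Fejér–Riesz theorem, there is a $b\in\mathcal P_{d-1}$ without zeros in the closed unit disc such that, on the circle,
$$|b|^2=\frac{e^{-g'}|b_0|^2+1/P}{2T}.$$
Then $|b(z_t)|\le1/S_t$. The function $\psi=-\log|b|^2$ is harmonic in the disc, with $0\le\psi\le2L$ and $\psi(0)\le g'+\log2T$.

Define $F=fb/(2T^2)$. Its degree is at most $(1-\mu_2+3\zeta)T<T$, and $|F(z_t)|\le1/T$. Hence $\|F\|_\infty\le1$ and
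$$0\le-\mathfrak m(F)\le\psi(0)-g+O(\log T).$$
Together with (20) and the bound on $g'$, this gives
$$\Bigl|T\sum_{\rm bl}\mathsf E\psi(0)-A\Bigr|\lesssim O(\zeta)nL,\qquad T\sum_{\rm bl}\mathsf E|\mathfrak m(F)|\lesssim O(\zeta)nL.\tag{22}$$

### D. Counting zeros

Let $\mathcal A=\{a_i:i>q\}\cap\Omega$ if $u_J$ is typical, and let $\mathcal A$ be empty otherwise. Write $\langle x_a\rangle=\sum_{\rm bl}\mathsf E\sum_{a\in\mathcal A}x_a$ and $\psi_a=\psi(r\check a)$.

Given $J$ and $j$, the polynomial $F$ is determined by $S$, by $a_1,\dots,a_q$, and by the other $u_i$ in $\mathcal K'$. The separation property and Lemma 4(b) with $\mathcal L=\mathcal Z(F)$ give
$$\langle\epsilon(a)\rangle\lesssim\iota.\tag{23}$$

Apply Lemma 5 to $u_J$, and use Lemma 6(a),(b) and (22). The first $q$ zeros contribute at most $2qL$ per block, so
$$\langle\psi_a\rangle\gtrsim\mu_1A-O(\zeta\mu_1)nL.\tag{24}$$

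Each zero $y$ of $F$ is within $\tau$ of at most one $a\in\mathcal A$, and then $|\psi_a-\psi(r\check y)|=O(T\tau)=o(1)$. Applying Lemma 5 to $F$ and using (22) gives
$$\langle n_a\psi_a\rangle\lesssim(1-\mu_2)A+O(\zeta)nL.\tag{25}$$

It remains to use the smallness of $F$ on $\mathcal A$. Let $|y|\ge1$, let $e$ be a complex number of modulus one, and let $0<s'<s$ with $ss'\le1$. Then
$$s|s'e-y|^2-s'|se-y|^2=(s-s')(|y|^2-ss')\ge0.$$
Apply this to each zero of $b$, with $se=a$ and $s'e=r\check a$. Since $s/s'\le e^{3L/T}$, we obtain $|b(a)|^2\le P^{O(\zeta)}e^{-\psi_a}$. By (21) and Lemma 6(c),
$$\psi_a\le n_a\epsilon(a)+e_a',\qquad e_a'=e_a+s_a+O(\zeta)L\ge0 .$$
The truncation in $\epsilon(a)$ is harmless: when it is active, $n_a\ge1$ and $\epsilon(a)=2L\ge\psi_a$. By Lemma 6(c), (19), and (22), we have $\langle e_a'\rangle\lesssim O(\zeta\mu_1)nL$.

The last display implies $\psi_a\le\sqrt{n_a\psi_a\,\epsilon(a)}+e_a'$. The Cauchy–Schwarz inequality and (23)–(25) now give
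$$\mu_1A-O(\zeta\mu_1)nL\ \lesssim\ \sqrt{\bigl((1-\mu_2)A+O(\zeta)nL\bigr)\,\iota}\,.$$
Since $A/(nL)$ is bounded away from zero, this proves (13) in both cases, and with it Theorem 3. ∎

## IX. Decode-and-Forward and Quantize-Map-and-Forward

The decode-and-forward rate of [1, Prop. 2] is limited by $I(X;Y_r|X_r)$ and $I(X,X_r;Y)$. By Lemma 1, the first is $\lesssim(1-\mu_1)A$. With (4), its pre-log is at most
$$\Pi_{\rm cut}\Bigl(1-\frac{\mu_1\Delta}{1-\mu_1+\Delta}\Bigr).$$

Quantize-map-and-forward and noisy network coding describe $\hat Y_r=Y_r+\hat Z$ at the noise level. Their rate expression is
$$\min\bigl\{I(X;\hat Y_r,Y|X_r),\ I(X,X_r;Y)-I(Y_r;\hat Y_r|X,X_r,Y)\bigr\}.$$
The subtracted term, which is bounded per symbol in a coherent channel, is $\gtrsim\mu_1A$ by Lemma 1. The pre-log is therefore at most
$$\Pi_{\rm cut}\Bigl(1-\frac{\mu_1}{1+\mu_1+\Delta}\Bigr).$$

Both losses are linear in $\mu_1$. In the first strategy the relay learns its fading completely, and in the second it forwards its fading completely. By (1) and (13), a fraction of about $\mu_1/(1-\mu_2)$ of each is necessary and sufficient.

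## X. Conclusion

With bandlimited fading and no channel knowledge, the cut-set bound of the three-node relay channel is wrong at first order in $\log\mathrm{SNR}$. When the relay's incoming link fades slowly, the relative error is asymptotic to $\mu_1^2/(1-\mu_2)$. Coarse estimation followed by high-order cancellation attains this law, while decode-and-forward and quantize-map-and-forward do not. The exact pre-log at a fixed $\mu_1$ remains open, and we have not estimated the SNR at which these asymptotics set in.

## Appendix I. Proofs of Lemmas 1–4

*Lemma 1.* For $0\preceq K\preceq I$ we have
$$\log\det(I+DKD^*)\ge\sum_tK_{tt}\log(1+|D_t|^2).$$
Indeed, the left side is concave in $K$ and the right side is linear, so it suffices to consider projections. For a projection, diagonalize the compression of $|D|^2$ to its range and apply Jensen's inequality to each eigenvalue.

The covariance matrix in the lemma dominates $1/L$ times the Toeplitz matrix whose symbol is the indicator of the set where the density exceeds $1/L$. That matrix lies between $0$ and $I$, and its diagonal entries are $\mu-o(1)$. The factor $1/L$ costs at most $n\log L$. ∎

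*Lemma 2.* For (a), compare with the density $d!\,\pi^{-d}(\det\Sigma)^{-1}(1+V^*\Sigma^{-1}V)^{-d-1}$.

For (b), the statement on tame vectors follows from (a). Given $V+Z'$, a noisy observation of $DV$ provides at most $\sum_t\mathsf E\log(1+|D_t|^2)$ further nats, which proves the last statement. Subadditivity follows by splitting the noise into two independent halves and rescaling by $\sqrt2$.

For (c), estimate $\Phi$ from $\mathsf A\Phi+Z'$ with the matrix $(I+\mathsf A^*\mathsf A)^{-1}\mathsf A^*$. The error $e$ satisfies $e^*(I+\mathsf A^*\mathsf A)e\le(\|\Phi\|+\|Z'\|)^2$. By (a),
$$h(\Phi\mid\mathsf A\Phi+Z',\mathcal C)\lesssim-\sum_{\rm bl}\mathsf E\log\det(I+\mathsf A\mathsf A^*).\qquad∎$$

*Lemma 3.* We have $|\mathrm{sinc}(x+iy)|\le\cosh(\pi y)/(\pi|x|)$. In the strip $|\operatorname{Im}s|\le\theta+1$ this gives two bounds:

- $|w(s)-1|\le e^{-L^2}$ for $3L^4\le\operatorname{Re}s\le T-3L^4$;
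- $\sum_{j\ne0}|w(s+jT)|\le e^{-L^2}$ for $0\le\operatorname{Re}s\le T$.

In the same strip, $H_1(s)$ has variance $e^{O(\theta)}$ and the added noise has variance $P^{-2+o(1)}$. This proves (a), and hence $h(\mathbf u)\lesssim0$.

Observe $PH_1+Z'$ at the inner times. By Lemma 1, this provides $\gtrsim2\mu_1nL$ nats about $H_1$. By (a), it provides only $o(nL)$ nats once $\mathbf u$ is known. Thus $I(H_1;\mathbf u)\gtrsim2\mu_1nL$. Since $h(\mathbf u|H_1)\approx-2\mu_1nL$, part (b) follows. ∎

*Lemma 4.* Write $c=\mathrm{lc}(u)$, and let $\mathsf D$ be the Vandermonde determinant of the zeros. The added noise gives $\mathsf E\log|c|^2=O(L)$. By Jensen's formula, $\mathsf E\sum_i\log(1+|a_i|^2)=O(T)$. Lemma 2(a) then gives $\sum_ih(a_i)\le O(T)$. The map from $(c,a_1,\dots,a_Q)$ to $u$ has complex Jacobian of modulus $|c^Q\mathsf D|$. The random order changes entropies by $\log Q!=o(TL)$ per block.

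For (a), use the coordinates $(c,a_i,\mathrm{lc}(u'),u'(a_i))$, which are familiar from spaces of rational maps [16]. The map $u'\mapsto(\mathrm{lc}(u'),u'(a_i))$ has determinant $\pm\mathsf D$, so the two Vandermonde factors cancel:
$$h(\mathbf u,\mathbf u')\lesssim\sum_{\rm bl}\Bigl[Q\,\mathsf E\log|c|^2+\sum_ih(u'(a_i))\Bigr].$$
Let $x_i=\log|u'(a_i)|^2$. Compare with a uniform phase and a Laplace density of scale $T^2$ for $x_i$. This gives
$$h(u'(a_i))\le(1-T^{-2})\,\mathsf Ex_i+2T^{-2}\,\mathsf Ex_i^++O(\log T),$$
and $\sum_i\mathsf Ex_i^+=O(T^2)$. Now use $\mathrm{Res}(u,u')=c^Q\prod_iu'(a_i)$ and $h(\mathbf u,\mathbf u')\approx-I(\mathbf u;\mathbf u')$.

For (b), Hadamard's inequality gives $|c^Q\mathsf D|\le Q^{Q/2}\|u\|^Q$. Hence $-I(\mathbf u;V)\lesssim\sum_{\rm bl}h(a_1,\dots,a_Q|V)$. Apply the chain rule. For $i>q$, compare with the density
$$\frac1{2\pi(1+|a|^2)^2}+\frac1{2|\mathcal L|}\sum_{y\in\mathcal L}\frac{1\{|a-y|\le1\}}{\pi(1+2L)\max\{|a-y|^2,P^{-2}\}}.$$
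Its negative logarithm is at most $-\epsilon(a)+2\log(1+|a|^2)+O(\log T)$. ∎

## Appendix II. Proofs of Lemmas 5–7

*Lemma 5.* This is an estimate of Erdős–Turán type [17]. On the unit circle,
$$\log|F(z)|^2-\mathfrak m(F)=\sum_y\log|1-\overline{\check y}z|^2 .$$
Expanding in Fourier series shows that the mean of this function times $r\,\partial_r\psi(rz)$ equals $-\sum_y(\psi(r\check y)-\psi(0))$. The function has $L^1$ norm at most $2\Lambda(F)$, and $|\partial_r\psi|\le c_0\sup|\psi|/(1-r)$. ∎

*Lemma 6(a).* Since $u(z)$ is Gaussian, $\mathsf E\log|u(z)|^2$ equals $\log\mathsf E|u(z)|^2$ minus Euler's constant. On $\Omega$ the variance is given by Lemma 3(a). The remaining angles form a fraction $O(L^{-2})$ of the circle, and there the variance is at least $P^{-2}$. This gives $\mathsf E\,\mathfrak m(u)=O(1)$, and hence $\mathsf E\Lambda(u)=O(\log T)$.

Let $s=2\pi\theta/T$, and let $\mathfrak m_\pm$ be the mean of $\log|u|^2$ on the circle $|z|=e^{\pm s}$. In the same way,
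$$\mathsf E\,\mathfrak m_\pm\ge\log\int e^{\pm4\pi\theta\lambda}\,\mathsf s_1(\lambda)\,d\lambda-O(1).$$
The density is positive near both ends of its band, so $\mathsf E(\mathfrak m_++\mathfrak m_-)\ge4\pi\theta\mu_1-o(\theta)$. By Jensen's formula,
$$\mathfrak m_++\mathfrak m_--2\mathfrak m(u)=2\sum_a\bigl(s-\bigl|\log|a|\bigr|\bigr)^+ .$$
Hence, in expectation, all but $o(T)$ zeros lie in the annulus $|\log|z||\le s$.

Finally, apply Lemma 5 to the harmonic extension of the indicator of the arc $|\arg z|\le10\pi L^4/T$. It shows that, in expectation, only $o(T)$ zeros of the annulus lie outside $\Omega$.

*Lemma 6(b).* The first item follows from the union bound. Given that item, $u$ and its first two derivatives are at most $e^{O(\theta)}$ near $\Omega$.

Let $\tau_1=e^{-\log^{5/2}T}$. By Lemma 3(a) and the spectral representation, the covariance matrix of $(u(z),\dot u(z))$ is at least $e^{-O(\theta)}I$ on $\Omega$. At a fixed point, the event $|u|+|\dot u|\le3\tau_1$ therefore has probability at most $e^{O(\theta)}\tau_1^4$. A net of $e^{O(\theta)}\tau_1^{-2}$ points shows that $|u|+|\dot u|\ge\tau_1$ throughout $\Omega$, with probability $1-o(1)$. Since $\tau\le\tau_1^3$ for large $T$, the other items follow from Taylor's formula and Rouché's theorem.

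*Lemma 6(c).* Cut $\Omega$ into cells whose ranges of $\operatorname{Re}s$ have length between $\theta$ and $2\theta$. The function $u(e^{2\pi is/T})$ is bounded by $T^2e^{2\pi Q|\operatorname{Im}s|/T}$, and its modulus is at least $1/T$ at an integer point of each cell. By Jensen's formula, each cell holds at most $c_0\mu_1\theta$ zeros of $u$.

Put $F^\sharp(z)=|\mathrm{lc}(F)|\prod_y\max\{|z-y|,\tau\}$, so that $F^\sharp\ge|F|$. The first claim holds with $e_a=(-\log F^\sharp(a)^2)^+$.

In each cell, choose a point of the unit circle at which $-\log|F|^2$ is at most its mean over the cell's arc. The values at these points sum to at most $(T/\theta)|\mathfrak m(F)|$.

For fixed $y$, the oscillation of $\log\max\{|z-y|,\tau\}$ is $O(\log(1/\tau))$ on the $O(1)$ cells nearest to $y$. On the $j$-th nearest of the other cells it is $O(1/j)$. The oscillations of $\log F^\sharp$ over all cells thus sum to $O(T\log(1/\tau))$. Multiplying by $c_0\mu_1\theta$ and using $\theta\log(1/\tau)=o(L)$ proves the second claim. ∎

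*Lemma 7.* We have
$$\log|\mathrm{Res}(u,v)|^2=Q_2\,\mathfrak m(u)+\sum_{a\in\mathcal Z(u)}\log\frac{|v(a)|^2}{\max\{1,|a|\}^{2Q_2}}.$$
Condition on $u$, which is independent of $v$. A summand has mean at least $-O(\theta)$ if $a\in\Omega$. Otherwise its mean is at least $-O(L)$, because of the noise added to $v$. By Lemma 6(a), $\mathsf E\log|\mathrm{Res}(u,v)|^2\ge-o(TL)$.

The Sylvester map $(x,y)\mapsto u^mx-vy$ on $\mathcal P_{Q_2-1}\times\mathcal P_{mQ-1}$ has determinant $\pm\mathrm{Res}(u,v)^m$, and the positive part of the logarithm of its norm has mean $O(\log T)$. So the expected number of its singular values that are at most $P^{-\eta}$ is $o(T)$.

Take a subspace as in the lemma. Require that the top coefficients of $x$ and $y$ vanish, and that $u^mx-vy$ vanish at the non-inner $z_t$. This lowers the dimension by at most $2t_0+2=o(T)$. Because $mQ+Q_2<T$, on what remains we have
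$$\|u^mx-vy\|\le\|u^mx-vy\|_{\mathcal T}\le P^{-\eta}\|(x,y)\|.$$
The min–max principle completes the proof. ∎

## References

[1] T. Koch and G. Kramer, "On noncoherent fading relay channels at high signal-to-noise ratio," *IEEE Trans. Inf. Theory*, vol. 59, no. 4, pp. 2221–2241, 2013.

[2] T. Koch and G. Kramer, "On the pre-log of Gaussian fading relay channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2005, pp. 951–955.

[3] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 5, pp. 572–584, 1979.

[4] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, pp. 1872–1905, 2011.

[5] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.

[6] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 2, pp. 437–446, 2005.

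[7] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, vol. 34, no. 5, 1988.

[8] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," arXiv:1701.02043.

[9] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[10] J. Sebastian and S. Diggavi, "Generalized degrees of freedom of noncoherent diamond networks," arXiv:1802.02667.

[11] F. Zhang and A. Nosratinia, "The impact of coherence diversity on MIMO relays," arXiv:2303.04840.

[12] V. I. Morgenshtern, E. Riegler, W. Yang, G. Durisi, S. Lin, B. Sturmfels, and H. Bölcskei, "Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem," arXiv:1204.2775.

[13] J. Kang, O. Simeone, J. Kang, and S. Shamai, "Joint signal and channel state information compression for the backhaul of uplink network MIMO systems," arXiv:1306.0865.

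[14] M. Christ, "Convolution, curvature, and combinatorics: A case study," *Int. Math. Res. Notices*, no. 19, pp. 1033–1048, 1998.

[15] T. Tao, "Sumset and inverse sumset theory for Shannon entropy," *Combin. Probab. Comput.*, vol. 19, pp. 603–639, 2010.

[16] M. Atiyah and N. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles*. Princeton Univ. Press, 1988.

[17] P. Erdős and P. Turán, "On the distribution of roots of polynomials," *Ann. of Math.*, vol. 51, pp. 105–119, 1950.
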